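\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\D}{\mathscr D}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathsf d}
\newcommand{\Ext}{\mathsf E}

\title{Sharp Minimax Rates for Physics-Informed Regression\\
with Any Constant-Coefficient PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a Sobolev function that satisfies a linear partial
differential equation (PDE) up to a bounded modeling error. The minimax rate was
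known for certain elliptic equations on domains with a flat face, and up to
logarithms for hyperbolic equations of order at most two. We determine it, up to
constant factors, for every operator with constant real coefficients, every bounded
Lipschitz domain, every smoothness $s\geq1$ and every size of the modeling error.
One formula covers all cases. It involves a boundary term and the volume of the set
of frequencies at which the symbol of the operator is small. In particular, an exact
PDE always removes exactly one dimension. The formula gives the rates of parabolic
equations and shows which logarithms are necessary for hyperbolic ones.
\end{abstract}

\section{Introduction}

\paragraph{Regression with an approximate PDE.}
Suppose that a regression function on $\Omega\subset\R^d$ has Sobolev norm of order
$s$ at most $\rho$, and that $\|\D f\|_{L^2(\Omega)}\leq\delta$ for a differential
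operator $\D$ of order $r$. No boundary values are given. Smoothness alone leads to
the risk $n^{-2s/(2s+d)}$ from $n$ samples. \citet{doumeche2026} proved, for $s\geq r$
and $s>d/2$, that the PDE cannot improve this rate once $\delta$ exceeds a threshold
of order $n^{-(s-r)/(2s+d)}$. Below the threshold, that paper finds the minimax rate
for two families of constant-coefficient operators. For elliptic operators it assumes
$d<2r$, $s>r$ and a domain with a flat face. For hyperbolic operators it assumes
$r\leq2$ and $s>\max(r,d-r)$, and its bounds differ by logarithmic factors. Other
equations, including the heat equation, receive only a lower bound.

The arguments for the two families rest on elliptic regularity and on energy
estimates, respectively. The question addressed here is: \emph{can the minimax rate
be read off the symbol of $\D$, whatever the type of the equation?} We show that it can.

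\paragraph{Contributions.}
\begin{itemize}
\item \textbf{The rate of every constant-coefficient PDE} (Theorem~\ref{thm:main}).
We prove upper and lower bounds that match up to constants on every bounded Lipschitz
domain. No relation between $d$, $r$ and $s\geq1$ is required.
\item \textbf{Exact physics and the threshold} (Corollary~\ref{cor:universal}).
For each such operator the rate at $\delta=0$ is $n^{-2s/(2s+d-1)}$, and the threshold
above is sharp.
\item \textbf{Explicit rates} (Corollary~\ref{cor:rates}).
The elliptic rate holds in all dimensions and without a flat face. The hyperbolic
rate has no logarithm when $r<d$, and we identify its logarithm when $r=d$. We also
obtain the parabolic rate.
\item \textbf{A sharp dimension count} (Theorem~\ref{thm:count}).
All of these follow from a two-sided count of the approximate solutions below a given
frequency. The count also bounds the effective dimension of the physics-informed
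kernel (Corollary~\ref{cor:effective}).
\end{itemize}

\paragraph{Related work.}
The closest work is \citet{doumeche2026}. We take from it the model, the testing
families of plane waves, and the idea of using exponential solutions that decay away
from a hyperplane. Upper bounds for physics-informed kernel methods appear in
\citet{doumeche2024} and \citet{brogat2026}. On the torus, the widths of classes defined
by $\|\D f\|_{L^2}\leq1$ reduce to counting lattice points in sublevel sets of the
symbol \citep{combettes2014}, and there is no boundary term. \citet{allard2026} express
entropy and minimax risk through the symbol for hypoelliptic pseudodifferential
operators. Spectral asymptotics on solutions of elliptic equations go back to
\citet{birman1979}.

Several ingredients of the proofs are classical. We bound a dimension by the trace of
a projection, as in \citet{landau1967}, and compute the trace with wave packets
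\citep{cordoba1978}. Rescaling a symbol around a frequency, and comparing its
derivatives with the distance to its zeros, follow \citet[Sections~10.2
and~11.1]{hormander1983}. Lemma~\ref{lem:log} is a weak form of Parusi\'nski's bound on
logarithmic derivatives \citep[see][Section~3.6]{fefferman2021}. The lower bound
compares eigenvalues with singular values, in the spirit of \citet{weyl1949}. The ridge
analysis is the leave-one-out argument of \citet{mourtada2022}.

\section{Regression setting}\label{sec:setting}

\paragraph{Regression model.}
The data $(X_i,Y_i)_{i\leq n}$ are independent and distributed as $(X,Y)$, with
$Y=f^\star(X)+\varepsilon$. We keep the assumptions of \citet{doumeche2026}:
\begin{itemize}
\item[(A1)] $\Omega\subseteq[-L,L]^d$ is a bounded Lipschitz domain, $d\geq2$, and the law
$\PP_X$ of $X$ has a density at most $\kappa\mathbf 1_\Omega$;
\item[(A2)] given $X$, the noise is centered and has variance at most $\sigma^2$.
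\end{itemize}

\paragraph{Physical model and minimax risk.}
Throughout, $\D=\sum_{|\alpha|\leq r}a_\alpha\partial^\alpha$ has constant real coefficients and
order exactly $r\geq1$, and $s\geq1$ is real. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$.
For $\rho>0$ and $\delta\geq0$, let $\F(\rho,\delta)$ be the set of real functions with
\[
\|f\|_{H^s(\Omega)}\leq\rho,\qquad \|\D f\|\leq\delta .
\]
Here $\D f$ is taken in the sense of distributions, so $s<r$ is allowed. We set
\[
\M_n(\rho,\delta)=\inf_{\hat f}\sup_{f^\star\in\F(\rho,\delta)}\EE\|\hat f-f^\star\|^2_{L^2(\PP_X)},
\qquad \gamma(s,d)=\frac{2s}{2s+d},\qquad
\delta_n=\rho\Big(\frac{\sigma^2}{n\rho^2}\Big)^{\frac{s-r}{2s+d}}.
\]
Unless stated otherwise, the positive constants $c,C,C_0,C_1$, and those implied by
$\asymp$, depend only on $d,s,L,\kappa,\Omega$ and $\D$.

\paragraph{Symbol volume.}
Let $p(\xi)=\sum_\alpha a_\alpha(i\xi)^\alpha$ be the symbol of $\D$, and $p_r$ its homogeneous part
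of degree $r$. For $K>0$ and $H\geq0$, define
\[
V(K,H)=\big|\{\xi\in\R^d:|\xi|\leq K,\ |p(\xi)|\leq H\}\big|,\qquad
\Phi(K,H)=K^{d-1}+V(K,H).
\]
The function $\Phi$ is continuous and nondecreasing in each variable. There is therefore
a unique $\eta_n>0$ such that
\begin{equation}\label{eq:balance}
\eta_n^2=\frac{\sigma^2}{n}\,\Phi\Big(\big(\rho/\eta_n\big)^{1/s},\ \delta/\eta_n\Big).
\end{equation}

\paragraph{Spectrally truncated kernel estimator.}
Let $q(f)=\rho^{-2}\|f\|^2_{H^s(\Omega)}+\delta^{-2}\|\D f\|^2$. When $\delta=0$, the second term is
replaced by the constraint $\D f=0$. The real functions with $q(f)<\infty$ form a Hilbert
space that embeds compactly in $L^2(\Omega)$. It thus has a $q$-orthogonal basis $(u_j)$
that is orthonormal in $L^2(\Omega)$.

Let $\T=\R^d/(4L\Z)^d$, and let $\Ext$ be the extension operator from $\Omega$ to $\T$ recalled
in Appendix~\ref{app:notation}. Let $\Pi_m$ keep the Fourier modes on $\T$ with index
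$\|k\|_\infty\leq m$. For $0<\eta\leq\rho$, put $m=\lceil(\rho/\eta)^{1/s}\rceil$ and
\begin{equation}\label{eq:estimator}
\begin{gathered}
W_\eta=\mathrm{span}\{\Pi_m\Ext u_j:q(u_j)\leq\eta^{-2}\},\\
\hat f_\eta=\mathop{\mathrm{argmin}}_{w\in W_\eta}\ \frac1n\sum_{i=1}^n(Y_i-w(X_i))^2
+\frac{\eta^2}{\rho^2}\|w\|^2_{H^s(\T)}.
\end{gathered}
\end{equation}
This estimator is linear in the responses and does not use $\PP_X$.

\section{The minimax rate for every constant-coefficient PDE}

\begin{theorem}[Minimax rate]\label{thm:main}
Let $\D$ be any operator of order $r\geq1$ with constant real coefficients, $\Omega$ any
bounded Lipschitz domain, and $s\geq1$. There are $c,C,C_0,C_1>0$ such that the following
bounds hold for all $\delta\geq0$ and $n\geq C_0\sigma^2/\rho^2$.

\textbf{Lower bound:} For uniform design and independent $\mathcal N(0,\sigma^2)$ noise,
\[
\M_n(\rho,\delta)\geq c\,\eta_n^2.
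\]

\textbf{Upper bound:} Assume (A1)--(A2), and assume that
$\bar K=(n\rho^2/\sigma^2)^{1/(2s+d-1)}$ satisfies
\begin{equation}\label{eq:sample}
\bar K^{\max(2s,d)}\leq n\quad\text{if }2s\neq d,\qquad\qquad
\bar K^d\log(2\bar K)\leq n\quad\text{if }2s=d.
\end{equation}
Then the estimator~\eqref{eq:estimator} with $\eta=C_1\eta_n$ satisfies
\[
\sup_{f^\star\in\F(\rho,\delta)}\EE\|\hat f_\eta-f^\star\|^2_{L^2(\PP_X)}\leq C\,\eta_n^2 .
\]
\end{theorem}

For $s>d/2$, condition~\eqref{eq:sample} is exactly the sample-size condition of
\citet[Theorems~4.1 and~4.3]{doumeche2026}. For fixed $\rho,\sigma$ and any $s\geq1$ it holds
for all large $n$, because $\max(2s,d)<2s+d-1$. Two features of the rate are common to
all operators.

\begin{cor}[Exact physics and the threshold]\label{cor:universal}
Fix $\rho$ and $\sigma$, and take uniform design and independent Gaussian noise. As $n\to\infty$:
\begin{itemize}
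\item[(i)] $\M_n(\rho,0)\asymp\rho^2(\sigma^2/(n\rho^2))^{\gamma(s,d-1)}$;
\item[(ii)] for any sequence $\delta(n)\geq0$, we have $\M_n(\rho,\delta(n))=o(n^{-\gamma(s,d)})$
if and only if $\delta(n)/\delta_n\to0$.
\end{itemize}
\end{cor}

For $s\geq r$ and $s>d/2$, the ``only if'' part of (ii) is due to
\citet[Theorem~3.1]{doumeche2026}.

\section{Rates over common PDE classes}

\subsection{Elliptic, hyperbolic and parabolic equations}
The operator is \emph{elliptic} if $p_r$ has no zero on the real unit sphere. We say that
it has \emph{simple characteristics} if $p_r$ has such zeros and $\nabla p_r\neq0$ at each of
them. This class contains all the hyperbolic operators of \citet{doumeche2026}, such
as the transport, wave, Klein--Gordon and telegraph operators. We call $\D$
\emph{parabolic} if $\D=\partial_1-\mathscr L$, where $\mathscr L$ is elliptic of order two in
$x_2,\ldots,x_d$.

\begin{cor}[Explicit rates]\label{cor:rates}
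In the setting of Corollary~\ref{cor:universal}, let $\D$ belong to one of the classes of
Table~\ref{tab:rates}. For large $n$ and uniformly in $\delta\geq0$,
\[
\M_n(\rho,\delta)\asymp n^{-\gamma(s,d-1)}+\min\{n^{-\gamma(s,d)},R_n(\delta)\},
\]
where $R_n(0)=0$ and the constants may also depend on $\rho$ and $\sigma$.
\end{cor}

\begin{table}[ht]
\centering\small
\caption{In each row, $\Phi(K,H)\asymp K^{d-1}+\min\{K^d,\Psi(K,H)\}$ for $K\geq1$ and $H\geq0$.}
\label{tab:rates}
\begin{tabular}{@{}lll@{}}
\toprule
Class & $\Psi(K,H)$ & $R_n(\delta)$\\
\midrule
Elliptic & $H^{d/r}$ & $(\delta^{d/r}/n)^{2r/(2r+d)}$\\[4pt]
Simple characteristics, $r<d$ & $K^{d-r}H$ & $(\delta/n)^{2s/(3s+d-r)}$\\[4pt]
Simple characteristics, $r=d$ & $H\log(2+K^d/H)$ & $\big(\delta\log(2+\delta_n/\delta)/n\big)^{2/3}$\\[4pt]
Simple characteristics, $r>d$ & $H^{d/r}$ & $(\delta^{d/r}/n)^{2r/(2r+d)}$\\[4pt]
Parabolic & $\min\{H,K\}\,H^{\frac{d-1}2}$ &
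$\min\big\{(\delta^{\frac{d+1}2}/n)^{\frac4{d+5}},(\delta^{\frac{d-1}2}/n)^{\frac{4s}{(d+3)s+2}}\big\}$\\[4pt]
$\D=\partial_1^r$ & $K^{d-1}H^{1/r}$ & $(\delta^{1/r}/n)^{2s/(2s+d-1+s/r)}$\\
\bottomrule
\end{tabular}
\end{table}

For the wave equation with $d=2$, the earlier bounds placed the residual term between
$(\delta/n)^{2/3}$ and $(\delta\log n/n)^{2/3}$. The table shows that neither is sharp for all
$\delta$. Among operators of order $r$, the first row is the fastest rate and the last row
is the slowest (Appendix~\ref{app:rates}).

\subsection{The number of approximate solutions}
Let $N(K,H)$ be the largest dimension of a complex subspace $E\subseteq H^s(\Omega)$ such that
\begin{equation}\label{eq:admissible}
\|f\|_{H^s(\Omega)}\leq K^s\|f\|\quad\text{and}\quad\|\D f\|\leq H\|f\|\qquad\text{for all }f\in E.
\end{equation}

\begin{theorem}[Dimension count]\label{thm:count}
There are $c>0$ and $C\geq1$ such that, for all $K\geq1$ and $H\geq0$,
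\[
\text{\rm(i)}\quad N(CK,CH)\geq c\,\Phi(K,H),\qquad\qquad
\text{\rm(ii)}\quad N(K,H)\leq C\,\Phi(CK,CH).
\]
\end{theorem}

In both directions the difficulty is the term $K^{d-1}$. For (i), exponential solutions
need not be nearly orthogonal on a domain without a flat face. A determinant argument
shows that half of their span is nevertheless usable. For (ii), a count on Whitney
cubes charges $K^{d-1}$ to each of about $\log K$ distances to the boundary. We show that,
near a typical frequency and at all but a few scales, $\D$ acts as a power of one
directional derivative. The cost of a solution is then shared along a chord of
$\Omega$, and the measure of the set of chords is bounded by the area of $\partial\Omega$.

The count also applies to the untruncated kernel estimator of \citet{doumeche2026}. On
the range of $\Pi_m$, let $\Sigma$ and $B$ be the matrices of the forms $\|f\|^2_{L^2(\PP_X)}$ and
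$\lambda\|f\|^2_{H^s(\T)}+\mu\|\D f\|^2$. The effective dimension is
$\mathcal N(\lambda,\mu)=\mathrm{tr}((\Sigma+B)^{-1}\Sigma)$.

\begin{cor}[Effective dimension]\label{cor:effective}
Assume (A1) and $s>d/2$. For all $\lambda\in(0,1]$, $\mu>0$ and $m\geq1$,
\[
\mathcal N(\lambda,\mu)\leq C\lambda^{-(d-1)/(2s)}
+C\int_{\R^d}\frac{d\xi}{1+\lambda|\xi|^{2s}+\mu|p(\xi)|^2}.
\]
\end{cor}

\section{Conclusion}
For constant coefficients, equation~\eqref{eq:balance} gives the order of the minimax
risk, and the shape of the Lipschitz domain affects only the constants. The result
cannot extend to all variable coefficients. On a planar annulus, the operator
$x_1\partial_2-x_2\partial_1-1$ has no nonzero solution, as one sees from the angular Fourier
series, so its minimax risk at $\delta=0$ vanishes. Our estimator uses $s,\rho,\sigma$ and
$\delta$. We have not studied its adaptive tuning or its computational cost.

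\appendix

\section{Lower bounds}

\subsection{Notation and standard facts}\label{app:notation}
A Lipschitz domain is locally the epigraph of a Lipschitz function in suitable
orthonormal coordinates. Its boundary has finite area, and the $u$-neighborhood of the
boundary has volume $O(u)$ for bounded $u$. There is a linear extension operator $\Ext$,
preserving real functions, that is bounded from $H^a(\Omega)$ to $H^a(\T)$ for every $a\geq0$
(\citealp{rychkov1999}, followed by a cutoff and periodization). H\"older's inequality
for Fourier series then gives
\begin{equation}\label{eq:interp}
\|f\|_{H^a(\Omega)}\leq C_{a,a'}\|f\|^{1-a/a'}\|f\|_{H^{a'}(\Omega)}^{a/a'},\qquad0<a\leq a'.
\end{equation}
We will also use lattice averaging: the number of points of $\theta+h\Z^d$ in a measurable
set $S$ has mean $h^{-d}|S|$ over $\theta\in[0,h)^d$.

Put $K_n=(\rho/\eta_n)^{1/s}$ and $H_n=\delta/\eta_n$. Equation~\eqref{eq:balance} reads
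$n\rho^2/\sigma^2=K_n^{2s}\Phi(K_n,H_n)$. Since $K^{d-1}\leq\Phi(K,H)\leq K^{d-1}+CK^d$, we have
$K_n\leq\bar K$, and $K_n$ exceeds any prescribed constant if $C_0$ is large enough.

\subsection{Exact solutions on a Lipschitz domain}
\begin{lem}[Exact solutions]\label{lem:exact}
For $K\geq1$, $N(CK,0)\geq cK^{d-1}$.
\end{lem}
\begin{proof}
\emph{Coordinates.}
The support function of $\overline\Omega$ is convex, hence differentiable at almost every
$\nu\in\R^d$. At such a $\nu$, the function $\langle\nu,\cdot\rangle$ has a unique maximizer on
$\overline\Omega$. Choose such a $\nu$ with $p_r(\nu)\neq0$. Take orthonormal coordinates
$x=(x',x_d)$ with origin at the maximizer and last axis directed by $\nu$.

Since $\Omega$ is a Lipschitz epigraph near $0$, there are $a>0$ and an open ball
$B'\subseteq B(0,1)$ such that $(\Omega\cap B(0,a))+hB'\subseteq\Omega$ for $0<h\leq a$. By uniqueness of
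the maximizer, there is $a'\in(0,a)$ such that $x_d\leq-2a'$ on $\overline\Omega\setminus B(0,a)$.
Hence, for a fixed bounded box $S\subseteq\{x_d\leq-a'\}$,
\begin{equation}\label{eq:shift}
\Omega+hB'\subseteq\Omega\cup S\qquad(0<h\leq a').
\end{equation}
Fix also an axis-parallel cube $Q_0\subseteq\Omega\cap\{x_d>-a'\}$, of side $a_0$.

\emph{Exponential solutions.}
For $k\in\R^{d-1}$, the polynomial $z\mapsto p(k,z)$ has degree $r$ and a leading coefficient
independent of $k$. Its roots are $O(1+|k|)$, and their sum $\Sigma_0(k)$ is affine in $k$.
As $\Sigma_0(k)+\Sigma_0(-k)=2\Sigma_0(0)$, at least one of $k$ and $-k$ has a root with imaginary
part at most $y_0=|\Sigma_0(0)|$. We can thus select $n_0\geq cK^{d-1}$ points
$k\in(2\pi/a_0)\Z^{d-1}$ with $|k|\leq K$, together with roots $z_k$ satisfying
$\mathrm{Im}\,z_k\leq y_0$. Let $E_0$ be the $n_0$-dimensional space of solutions
\[
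f(x)=\sum_kc_ke^{i\langle k,x'\rangle+iz_kx_d},
\]
with the norm of $L^2(\Omega)$. The mean of $|f|^2$ over a horizontal period cell at height
$u$ is $I(u)=\sum_k|c_k|^2e^{-2u\,\mathrm{Im}\,z_k}$, and $I(u)\leq e^{2y_0(u'-u)}I(u')$ for $u\leq u'$.
Since $S$ is bounded and lies below $Q_0$, this gives
\begin{equation}\label{eq:below}
\|f\|_{L^2(S)}\leq C\|f\|_{L^2(Q_0)}\leq C\|f\|\qquad(f\in E_0).
\end{equation}

\emph{The determinant.}
Fix $\chi\in C_c^\infty(B')$ with $\chi\geq0$ and $\int\chi=1$. Let $h=c/K$ with $c$ small, and
define $Af(x)=\int f(x+hy)\chi(y)\,dy$. Moving derivatives onto $\chi$ and using
\eqref{eq:shift} and~\eqref{eq:below}, we get, for $f\in E_0$,
\[
\|Af\|\leq C_A\|f\|,\qquad\|Af\|_{H^{\lceil s\rceil}(\Omega)}\leq CK^{\lceil s\rceil}\|f\|,
\]
with a constant $C_A\geq1$. Each of the $n_0$ exponentials is an eigenvector of $A$. Its
eigenvalue is within $1/2$ of $1$, since $h|(k,z_k)|\leq1/4$ for small $c$. So $A$ maps
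$E_0$ to itself, and the product of its singular values is $|\det A|\geq2^{-n_0}$.

If exactly $j$ singular values are at least $1/(4C_A)$, then
$2^{-n_0}\leq C_A^j(4C_A)^{j-n_0}$, which forces $j\geq n_0/2$. There is therefore a subspace
$E_1\subseteq E_0$ of dimension at least $n_0/2$ on which $\|f\|\leq4C_A\|Af\|$. The space
$AE_1$ has the same dimension. Each $g\in AE_1$ satisfies $\D g=0$ and
$\|g\|_{H^{\lceil s\rceil}(\Omega)}\leq CK^{\lceil s\rceil}\|g\|$, and hence
$\|g\|_{H^s(\Omega)}\leq CK^s\|g\|$ by~\eqref{eq:interp}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}(i)}
\begin{proof}
Let $a_0$ be the side of an axis-parallel cube contained in $\Omega$. By lattice averaging,
some lattice $\theta+(2\pi/a_0)\Z^d$ has at least $cV(K,H)$ points $\xi$ with $|\xi|\leq K$ and
$|p(\xi)|\leq H$. If $f=\sum c_\xi e^{i\langle\xi,\cdot\rangle}$ is a sum over these points, then $|f|$ is
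$a_0$-periodic, so $\|f\|^2\asymp\sum|c_\xi|^2$. The same applies to $\D f$ and to the
derivatives of $f$. With~\eqref{eq:interp}, this gives $\|\D f\|\leq CH\|f\|$ and
$\|f\|_{H^s(\Omega)}\leq CK^s\|f\|$. Thus $N(CK,CH)\geq cV(K,H)$. Since $N$ is nondecreasing in
each variable, Lemma~\ref{lem:exact} completes the proof.
\end{proof}

\subsection{Proof of the lower bound of Theorem~\ref{thm:main}}
\begin{proof}
By Theorem~\ref{thm:count}(i), we have $q(f)\leq C\eta_n^{-2}\|f\|^2$ on a complex space of
dimension $n_0\geq c\Phi(K_n,H_n)=cn\eta_n^2/\sigma^2$. By the min--max principle, the same
inequality holds on the span of $n_0$ of the real functions $u_j$. Normalize these in
$L^2(\PP_X)$ and call them $\psi_1,\ldots,\psi_{n_0}$. For $\omega\in\{0,1\}^{n_0}$, let
$f_\omega=a\sum_j\omega_j\psi_j$, where $a^2=\min\{\sigma^2/n,\,c\eta_n^2/n_0\}$. If $c$ is small, then
$q(f_\omega)\leq1$, so $f_\omega\in\F(\rho,\delta)$.

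The squared $L^2(\PP_X)$ distance between $f_\omega$ and $f_{\omega'}$ is $a^2$ times their Hamming
distance. For neighbors, the sample laws have Kullback--Leibler divergence
$na^2/(2\sigma^2)\leq1/2$. By Assouad's lemma \citep[Theorem~2.12]{tsybakov2009}, every
estimator of $\omega$ then has worst-case expected Hamming loss at least $n_0/4$. Rounding
an estimator of $f^\star$ to the nearest $f_\omega$ at most doubles its error. Hence
$\M_n(\rho,\delta)\geq n_0a^2/16\geq c\eta_n^2$.
\end{proof}

\section{Dimension bounds}
This appendix proves Theorem~\ref{thm:count}(ii). We rescale so that the relevant
frequencies have size at most one. For $\Lambda\geq1$, let
\[
U=\Lambda\Omega,\qquad\dd(x)=\mathrm{dist}(x,\R^d\setminus U),\qquad
P(\xi)=\Lambda^{-r}\bar p(\Lambda\xi),\qquad D=-i\nabla,
\]
where $\bar p$ is $p$ with conjugated coefficients. Thus $P(D)$ is the formal adjoint of the
rescaled operator. All constants are independent of $\Lambda$. For a polynomial $Q$ of
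degree at most $r$, we write $|Q|_*=\max_\alpha|\partial^\alpha Q(0)|$. We set $\vartheta=2/(2r+1)$.

\subsection{Chords of a Lipschitz domain}
Given $b\in(0,1/2]$, put $t(x)=b\,\dd(x)$. For $x\in U$ and a unit vector $v$, let $\ell(x,v)$
be the length of the connected component of $0$ in $\{\tau\in\R:\dd(x+\tau v)>t(x)\}$. Note
that $\ell(x,v)\geq\dd(x)\geq2t(x)$.

\begin{lem}[Chords]\label{lem:chords}
There is $b\in(0,1/2]$, depending only on $\Omega$, such that
$\int_U\ell(x,v)^{-1}dx\leq C\Lambda^{d-1}$ for every unit vector $v$.
\end{lem}
\begin{proof}
By scaling, take $\Lambda=1$. Let $\ell_0(y)$ be the length of the component of $y$ in
$\Omega\cap(y+\R v)$. Each such component contributes $1$ to the integral of $1/\ell_0$ along its
line. Fubini's theorem and the area formula give
\[
\int_\Omega\frac{dy}{\ell_0(y)}\leq\int_{v^\perp}\#\big(\partial\Omega\cap(z+\R v)\big)\,dz
\leq\mathcal H^{d-1}(\partial\Omega).
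\]
By compactness of $\partial\Omega$, there are $a>0$, $A\geq1$, and finitely many unit vectors $e_j$
and $A$-Lipschitz functions $h_j$ on $\R^d$ with the following two properties. First,
$h_j(y+ue_j)=h_j(y)+u$. Second, whenever $x\in\Omega$ and $\dd(x)<a/A$, the set $\Omega$
coincides in $B(x,4a)$ with $\{h_j>0\}$ for some $j$. Let $b=1/(2A)$.

Points with $\dd(x)\geq a/A$ contribute at most $A|\Omega|/a$ to the integral. For any other
point $x$ and a corresponding $j$, we have $\dd(x)\leq h_j(x)\leq A\dd(x)<a$. Put
$x^-=x-h_j(x)e_j/2\in\Omega$. If $|\tau|<a$ and $x^-+\tau v\in\Omega$, then
\[
h_j(x+\tau v)=h_j(x^-+\tau v)+h_j(x)/2>\dd(x)/2,
\]
and so $\dd(x+\tau v)>b\,\dd(x)$. Hence $\ell(x,v)\geq\min\{a,\ell_0(x^-)\}$. For each $j$, the map
$x\mapsto x^-$ is injective and halves volumes. The points associated with $j$ therefore
contribute at most $|\Omega|/a+2\mathcal H^{d-1}(\partial\Omega)$.
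\end{proof}

Fix this $b$, and let $U_1=\{x\in U:t(x)\geq1\}$. For all $u>0$, the set
$\{x\in U:t(x)\leq u\}$ has volume at most $C\Lambda^{d-1}u$. Summing over dyadic values of $t$
gives
\begin{equation}\label{eq:layers}
\int_{U_1}g(t(x))\,dx\leq C\Lambda^{d-1}\int_1^\infty g(t)\,dt
\end{equation}
for every $g\geq0$ that varies by at most a fixed factor on each interval $[u,2u]$.

\subsection{The symbol near a typical frequency}
We use three standard facts on semialgebraic sets \citep{bochnak1998}. A set defined
from semialgebraic sets by a first-order formula is semialgebraic. The fibers of a
semialgebraic subset of $\R^k\times\R$ are unions of a bounded number of points and
intervals. A semialgebraic function on $\R^k$ is differentiable almost everywhere.

\begin{lem}[Logarithmic derivatives]\label{lem:log}
Let $S\subseteq\R^k$ and $g:S\times\R\to\R$ be semialgebraic. There is $C_g$ such that, for all
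$\omega\in S$ and $y>0$, the set of $x$ at which $\partial_xg(\omega,x)$ exists and
$|\partial_xg(\omega,x)|>y|g(\omega,x)|$ has measure at most $C_g/y$.
\end{lem}
\begin{proof}
Constants in this proof depend only on $g$, and we omit $\omega$ from the notation. Apart
from isolated zeros of $g$, the set is the union of $\{g\neq0,\ g'/g>y\}$ and
$\{g\neq0,\ g'/g<-y\}$. Each of these consists of at most $C$ points and intervals. It is
enough to show $|J|\leq C/y$ for a bounded interval $J$ inside one of them. On $J$,
\begin{equation}\label{eq:expanding}
\big|\log|g(x)|-\log|g(x')|\big|\geq y|x-x'|.
\end{equation}
Describe the graph of $g$ by sign conditions on finitely many polynomials, and then fix
$\omega$. The graph of $g(\omega,\cdot)$ has empty interior. It therefore lies in the zero set of
the product of those polynomials that have not become identically zero. This yields an
identity $\sum_jc_j(x)g(x)^j=0$, where $j$ ranges over a nonempty subset of
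$\{0,\ldots,C\}$ and the $c_j$ are nonzero polynomials of degree at most $C$.

Choose an interval $J'\subseteq J$ with $|J'|\geq c|J|$, at distance at least $|J'|$ from all
complex zeros of the $c_j$. On $J'$, each $|c_j|$ is within a factor $C$ of a constant
$b_j>0$. At each $x\in J'$, the two largest terms of the identity have comparable
moduli. Thus $\log|g(x)|$ is within $C$ of one of the numbers $\log(b_j/b_l)/(l-j)$,
$j\neq l$. By~\eqref{eq:expanding}, $|J'|\leq C/y$.
\end{proof}

Let $e$ be a unit vector with $p_r(e)\neq0$. For $\xi'\in e^\perp$, the polynomial
$z\mapsto P(\xi'+ze)$ has degree $r$. Let $h_{e,1}(\xi')\leq\dots\leq h_{e,r}(\xi')$ be the real
parts of its roots. These functions are semialgebraic in $(\Lambda,\xi')$.

\begin{lem}[Reduction to one direction]\label{lem:direction}
Let $h=h_{e,j}$ and $\xi_0=\xi'+h(\xi')e$. For almost every $\xi'\in e^\perp$ with $|\xi'|\leq1$, there
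are a unit vector $v$ and numbers $\beta(t)\in[1/t,1]$, $t\geq1$, all measurable in $\xi'$, with
the following properties.
\begin{itemize}
\item[(i)] For each $t\geq1$, let $Q(\zeta)=P(\xi_0+\zeta/t)$. There are $m\in\{0,\ldots,r\}$ and
$z_Q\in\mathbb C$ with $|z_Q|\leq C/|Q|_*$ such that
$|z_QQ-\langle v,\cdot\rangle^m|_*\leq C\beta(t)$.
\item[(ii)] The function $\beta$ varies by at most a factor $2^r$ on each interval $[u,2u]$, and
\[
\int_{|\xi'|\leq1}\int_1^\infty\beta(t)^\vartheta\,\frac{dt}t\,d\xi'\leq C.
\]
\end{itemize}
\end{lem}
It will be essential that $v$ does not depend on $t$.
\begin{proof}
Let $g_\alpha(\xi')=(\partial^\alpha P)(\xi'+h(\xi')e)$ for $|\alpha|\leq r$, and fix orthonormal coordinates
on $e^\perp$. Where $h$ is differentiable, let $\Gamma(\xi')\in[1,\infty]$ be the infimum of all
$y\geq1$ such that $|\partial_kg_\alpha(\xi')|\leq y|g_\alpha(\xi')|$ for all $k$ and $\alpha$. Apply
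Lemma~\ref{lem:log} to the real and imaginary parts of $g_\alpha$, with $\Lambda$ and all
coordinates but the $k$th as parameters. This gives
$|\{|\xi'|\leq1:\Gamma>y\}|\leq C/y$ for $y\geq1$. So $\Gamma$ is finite almost everywhere, and
\begin{equation}\label{eq:Gamma}
\int_{|\xi'|\leq1}\log\Gamma(\xi')\,d\xi'\leq C.
\end{equation}
Let $v$ be the unit normal to the graph of $h$ at $\xi_0$ with $\langle v,e\rangle>0$. A unit vector
$w\perp v$ has the form $w'+\langle\nabla h,w'\rangle e$, with $w'\in e^\perp$ and $|w'|\leq1$. By the chain rule,
\[
|\partial_w\partial^\alpha P(\xi_0)|=|\partial_{w'}g_\alpha(\xi')|\leq C\Gamma|\partial^\alpha P(\xi_0)|.
\]
Since $\partial^\alpha Q(0)=t^{-|\alpha|}\partial^\alpha P(\xi_0)$, it follows that
$|\partial_wQ|_*\leq C(\Gamma/t)|Q|_*$. Write $P(\xi_0+zv)=\sum_{m=0}^rc_mz^m$. Integrate along
segments orthogonal to $v$ in the unit ball, and use the equivalence of norms on
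polynomials of degree at most $r$. We obtain
\begin{equation}\label{eq:onevar}
\Big|Q-\sum_{m=0}^rc_mt^{-m}\langle v,\cdot\rangle^m\Big|_*\leq C\frac\Gamma t|Q|_*.
\end{equation}
Define
\[
\beta(t)=\min\Bigg\{1,\ \frac\Gamma t+\sum_{\substack{m<l\\c_mc_l\neq0}}
\min\Big\{\frac{|c_m|t^{-m}}{|c_l|t^{-l}},\frac{|c_l|t^{-l}}{|c_m|t^{-m}}\Big\}\Bigg\}.
\]
Suppose that $\beta(t)$ is below a small constant, and let $m$ maximize $|c_m|t^{-m}$.
By~\eqref{eq:onevar}, $|c_m|t^{-m}\asymp|Q|_*$. Every other $|c_l|t^{-l}$ is at most
$\beta(t)|c_m|t^{-m}$. So (i) holds with $z_Q=t^m/c_m$. If $\beta(t)$ is not below that constant,
(i) holds with $z_Q=0$ and $m=0$.

Each term in the definition of $\beta$ varies by at most a factor $2^r$ on $[u,2u]$. Each
term of the sum has the form $\min\{(t/t_0)^k,(t_0/t)^k\}$ with $k\geq1$, and the integral of
its $\vartheta$th power against $dt/t$ is at most $2/\vartheta$. Since $\vartheta\leq1$, we get
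$\int_1^\infty\beta^\vartheta\,dt/t\leq C+\log\Gamma$. Now~\eqref{eq:Gamma} proves (ii).
\end{proof}

\subsection{A wave-packet estimate}
For $x\in U_1$, $\xi\in\R^d$ and $\psi\in C_c^\infty(\R^d)$, write $t=t(x)$ and
\[
\psi_{x,\xi}(y)=t^{-d/2}e^{i\langle\xi,y-x\rangle}\psi\big((y-x)/t\big).
\]
Let $B_1$ be the open unit ball. Fix a real $\phi\in C_c^\infty(B_1)$ equal to $1$ on $B(0,1/2)$.
Norms of test functions are taken over $\R^d$, and $\nabla^{r+1}$ denotes the full tensor of
derivatives of order $r+1$.

\begin{prop}[Trace bound]\label{prop:trace}
Let $[\,\cdot\,]$ be a seminorm on $C_c^\infty(U)$ such that, for all $\varphi\in C_c^\infty(U)$ and $|\xi|\leq2$,
\begin{equation}\label{eq:seminorm}
[\varphi]\leq\|\varphi\|_{L^2},\qquad
\big[P(D)(e^{i\langle\xi,\cdot\rangle}\varphi)\big]\leq\|\nabla^{r+1}\varphi\|_{L^2}.
\end{equation}
Then $\int_{U_1}\int_{|\xi|\leq1}[\phi_{x,\xi}]^2\,d\xi\,dx\leq C\Lambda^{d-1}$.
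\end{prop}
\begin{proof}
Fix $x\in U_1$. For $|\xi|\leq2$, let $Q(\zeta)=P(\xi+\zeta/t)$, so that
$P(D)\psi_{x,\xi}=(Q(D)\psi)_{x,\xi}$. The part of $Q$ of degree $r$ is $t^{-r}\bar p_r$, so
$|Q|_*\geq ct^{-r}$. Whenever $\psi_{x,\xi}$ is supported in $U$, \eqref{eq:seminorm} gives
\begin{equation}\label{eq:local}
[\psi_{x,\xi}]\leq\|\psi\|_{L^2},\qquad
[(Q(D)\psi)_{x,\xi}]\leq Ct^{-1}|Q|_*\|\psi\|_{H^{r+1}}.
\end{equation}

\emph{Decay away from the zeros.}
The unit vectors $e$ with $p_r(e)\neq0$ are dense in the sphere. We can thus fix a finite
set $\Theta$ of them on which no nonzero homogeneous polynomial of degree at most $r$
vanishes identically. For $|\xi|\leq1$, let $\varrho$ be the smallest modulus of a root of the
polynomials $z\mapsto P(\xi+ze)$, $e\in\Theta$. Put $R=1+t\varrho$. We claim that, for
$\psi\in C_c^\infty(B_1)$,
\[
[\psi_{x,\xi}]\leq CR^{-1}\sum_{|\alpha|\leq r}[(\partial^\alpha\psi)_{x,\xi}]+Ct^{-1}\|\psi\|_{H^{r+1}}.
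\]
If $t\varrho\leq1$, the term $\alpha=0$ suffices. Otherwise, for each $e\in\Theta$, we have
$Q(ze)/Q(0)=\prod_{j=1}^r(1-z/(tz_j))$ with $|z_j|\geq\varrho$. The homogeneous parts of
$S=1-Q/Q(0)$ are therefore $O(1/R)$ on $\Theta$. By the choice of $\Theta$, $|S|_*\leq C/R$, and so
$|Q|_*\leq C|Q(0)|$. The claim follows from~\eqref{eq:local} and
$\psi=S(D)\psi+Q(D)\psi/Q(0)$. Applying it $2r+2$ times yields
\begin{equation}\label{eq:decay}
[\phi_{x,\xi}]\leq CR^{-2r-2}\sum_{|\alpha|\leq r(2r+2)}[(\partial^\alpha\phi)_{x,\xi}]+Ct^{-1}.
\end{equation}

\emph{Spreading along a chord.}
Let $\xi_0,v,\beta$ be as in Lemma~\ref{lem:direction}, and suppose $|\xi_0|\leq2$. We claim that
\begin{equation}\label{eq:chord}
[\psi_{x,\xi_0}]^2\leq C\Big(\frac t{\ell(x,v)}+\beta(t)^\vartheta\Big)\|\psi\|^2_{H^{2r+1}}
\qquad(\psi\in C_c^\infty(B_1)).
\end{equation}
Let $T=\min\{\ell(x,v)/(2t),\beta(t)^{-\vartheta}\}\geq1$. After changing the sign of $v$ if needed, we
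have $\dd(x+t\tau v)\geq t$ for $0\leq\tau\leq T$. Fix $\chi\in C_c^\infty((0,1))$ with $\int\chi=1$ and
$\int\tau^j\chi(\tau)\,d\tau=0$ for $1\leq j<r$. The Dirac mass at $0$ minus $\chi$ annihilates
polynomials of degree less than $r$. It is therefore the $r$th derivative of a bounded
function $\chi_1$ supported in $[0,1]$. Consequently $\psi=\psi^0+T^r\partial_v^r\psi^1$, where
\[
\psi^0=\int_0^1\psi(\cdot-T\tau v)\chi(\tau)\,d\tau,\qquad
\psi^1=\int_0^1\psi(\cdot-T\tau v)\chi_1(\tau)\,d\tau.
\]
The packets of $\psi^0$ and $\psi^1$ are compactly supported in $U$. The translates indexed
by $\tau$ and $\tau'$ have disjoint supports when $|\tau-\tau'|\geq2/T$, so
$\|\psi^0\|_{L^2}\leq CT^{-1/2}\|\psi\|_{L^2}$.

Take $m$ from Lemma~\ref{lem:direction}(i) and let $u=\partial_v^{r-m}\psi^1$, so that
$\|u\|_{H^{r+1}}\leq C\|\psi\|_{H^{2r+1}}$. Write $\langle v,D\rangle^m$ as $z_QQ(D)$ plus an operator of
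order at most $r$ with coefficients $O(\beta(t))$. The two parts of~\eqref{eq:local} at
$\xi_0$ give
\[
[(\partial_v^mu)_{x,\xi_0}]\leq C\big(t^{-1}+\beta(t)\big)\|u\|_{H^{r+1}}\leq C\beta(t)\|\psi\|_{H^{2r+1}}.
\]
Since $T^r\beta(t)\leq T^{-1/2}$, we conclude that $[\psi_{x,\xi_0}]\leq CT^{-1/2}\|\psi\|_{H^{2r+1}}$.
This is~\eqref{eq:chord}.

\emph{Integration.}
Let $|\xi|\leq1$. If $\varrho>1$, then $R\geq t$, and~\eqref{eq:decay} gives $[\phi_{x,\xi}]\leq C/t$.
Otherwise, take $e\in\Theta$ attaining $\varrho$, and write $\xi=\xi'+\tau e$ with $\xi'\perp e$. For some
$j$ we have $|\tau-h_{e,j}(\xi')|\leq\varrho$, so $\xi_0=\xi'+h_{e,j}(\xi')e$ satisfies $|\xi_0|\leq2$. Moreover,
\[
(\partial^\alpha\phi)_{x,\xi}=\big(e^{it\langle\xi-\xi_0,\cdot\rangle}\partial^\alpha\phi\big)_{x,\xi_0},\qquad
\big\|e^{it\langle\xi-\xi_0,\cdot\rangle}\partial^\alpha\phi\big\|_{H^{2r+1}}\leq CR^{2r+1}.
\]
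Insert~\eqref{eq:chord} into~\eqref{eq:decay}. For almost every $\xi$ in the unit ball,
\[
[\phi_{x,\xi}]^2\leq\frac C{t^2}+C\sum_{e\in\Theta}\sum_{j=1}^r
\frac{t/\ell(x,v)+\beta(t)^\vartheta}{(1+t|\tau-h_{e,j}(\xi')|)^2}.
\]
In each summand, $\xi=\xi'+\tau e$, and $v$ and $\beta$ depend only on $(e,j,\xi')$. The integral of
that summand over $\tau\in\R$ is $2/\ell(x,v)+2\beta(t)^\vartheta/t$. By Lemma~\ref{lem:chords}
and~\eqref{eq:layers}, the integral of this quantity over $x\in U_1$ is at most
\[
C\Lambda^{d-1}\Big(1+\int_1^\infty\beta(t)^\vartheta\,\frac{dt}t\Big).
\]
By Lemma~\ref{lem:direction}(ii), integrating over $|\xi'|\leq1$ leaves at most $C\Lambda^{d-1}$.
The term $C/t^2$ contributes at most $C\Lambda^{d-1}$ by~\eqref{eq:layers}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}(ii)}
\begin{proof}
Let $E$ be a finite-dimensional space satisfying~\eqref{eq:admissible}.
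By~\eqref{eq:interp}, $\|f\|_{H^1(\Omega)}\leq CK\|f\|$ on $E$. Put $\Lambda=MK$, where $M\geq2/b$ is a
large constant. Only the constants written $C_M$ depend on $M$.

\emph{Boundary layer.}
Let $\Omega_\partial=\{x\in\Omega:\mathrm{dist}(x,\partial\Omega)<1/K\}$. It meets at most $C_MK^{d-1}$ cubes of
the grid of side $1/\Lambda$. Require $\Ext f$ to have mean zero on each of these cubes.
Poincar\'e's inequality then gives
\[
\|f\|_{L^2(\Omega_\partial)}\leq C\Lambda^{-1}\|f\|_{H^1(\Omega)}\leq CM^{-1}\|f\|.
\]
The same requirement on all cubes meeting $\Omega$ would force $f=0$ for large $M$, so
$\dim E\leq C_MK^d$. If $H>K^r$, this proves the theorem, since $V(K,CH)$ is then the
volume of the ball of radius $K$. From now on, assume $H\leq K^r$.

\emph{Residual.}
For any $\theta$, the functions $e_k=(4L)^{-d/2}e^{i\langle k,\cdot\rangle}$,
$k\in\theta+\frac\pi{2L}\Z^d$, form an orthonormal basis of $L^2((-2L,2L)^d)$. By lattice
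averaging, choose $\theta$ so that at most $CV(3\Lambda,MH)$ of these $k$ satisfy $|k|\leq3\Lambda$ and
$|p(k)|\leq MH$. Expand $\mathbf 1_\Omega\D f=\sum_kg_ke_k$, and require also that $g_k=0$ for those
$k$. Define
\[
w=\sum_{|k|\leq3\Lambda,\ |p(k)|>MH}\frac{g_k}{p(k)}e_k,\qquad F=f-w.
\]
Then $\|w\|\leq M^{-1}\|f\|$ and $\|\nabla w\|\leq3K\|f\|$; if $H=0$, simply $w=0$. In particular
$\|F\|\geq\|f\|/2$, so the linear map $f\mapsto F$ is injective. The functions $F$ obtained in
this way form a space $E'$ with
\begin{equation}\label{eq:codim}
\dim E\leq\dim E'+C_MK^{d-1}+CV(3MK,MH).
\end{equation}
On $\Omega$ we have $\D F=\sum_{|k|>3\Lambda}g_ke_k$, and
$(\sum|g_k|^2)^{1/2}\leq2K^r\|F\|\leq\Lambda^r\|F\|$.

\emph{Rescaling.}
Transport $E'$ to $L^2(U)$ by the unitary dilation. Every unit vector $F\in E'$ now
satisfies
\begin{equation}\label{eq:small}
\|F\|_{L^2(U\cap\{\dd<M\})}+\|\nabla F\|_{L^2(U)}\leq CM^{-1}.
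\end{equation}
Moreover, $\langle P(D)\varphi,F\rangle=\langle\varphi,G\rangle$ for $\varphi\in C_c^\infty(U)$, where $G$ has norm at most
one on the dilated cube and contains only frequencies of modulus greater than $3$. For
$|\xi|\leq2$, the frequencies of $e^{-i\langle\xi,\cdot\rangle}G$ have modulus greater than $1$.
Parseval's identity thus gives
$|\langle e^{i\langle\xi,\cdot\rangle}\varphi,G\rangle|\leq\|\nabla^{r+1}\varphi\|_{L^2}$. Therefore
\[
[\varphi]=\sup\{|\langle\varphi,F\rangle|:F\in E',\ \|F\|_{L^2(U)}\leq1\}
\]
satisfies~\eqref{eq:seminorm}. Note that $[\varphi]^2=\sum_j|\langle\varphi,F_j\rangle|^2$ for any orthonormal
basis $(F_j)$ of $E'$.

\emph{Trace.}
Let $U_2=\{\dd\geq M/2\}\subseteq U_1$ and $\phi_x=\phi_{x,0}$. If $y\in\mathrm{supp}\,\phi_x$, then
$|x-y|\leq\dd(x)/2$, so $\dd(x)\asymp\dd(y)$. Hence, for every $y$,
\[
\int_{U_2}\phi_x(y)^2dx\leq C,\qquad\int_{U_2}|\nabla\phi_x(y)|^2dx\leq CM^{-2}.
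\]
If $\dd(y)\geq M$, the first integral is also at least $c$, as one sees by restricting it to
$|x-y|\leq b\,\dd(y)/4$. By Plancherel's theorem,
\[
(2\pi)^{-d}\int_{|\xi|\leq1}|\langle\phi_{x,\xi},F\rangle|^2d\xi
\geq\|F\phi_x\|^2_{L^2}-\|\nabla(F\phi_x)\|^2_{L^2}.
\]
For a unit vector $F\in E'$, \eqref{eq:small} shows that the integral of the right side
over $x\in U_2$ is at least $c-CM^{-2}$. Fix $M$ so large that this is at least $c/2$.
Summing over an orthonormal basis of $E'$ and applying Proposition~\ref{prop:trace},
\[
\dim E'\leq C\int_{U_1}\int_{|\xi|\leq1}[\phi_{x,\xi}]^2\,d\xi\,dx\leq C\Lambda^{d-1}.
\]
With~\eqref{eq:codim}, this proves the theorem.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:effective}}
\begin{proof}
Let $\nu_i$ be the eigenvalues of $B^{-1/2}\Sigma B^{-1/2}$. Then
\[
\mathcal N(\lambda,\mu)=\sum_i\frac{\nu_i}{1+\nu_i}\leq\int_1^\infty\#\{i:\nu_i\geq1/u\}\,\frac{du}{u^2}.
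\]
The eigenvalues $\nu_i\geq1/u$ give a space, of dimension equal to their number, on which
$\lambda\|f\|^2_{H^s(\T)}+\mu\|\D f\|^2\leq\kappa u\|f\|^2$. By Theorem~\ref{thm:count}(ii), this dimension is
at most $C\Phi(C(u/\lambda)^{1/(2s)},C(u/\mu)^{1/2})$. The first term of $\Phi$ integrates to
$C\lambda^{-(d-1)/(2s)}$, because $d-1<2s$. A frequency $\xi$ is counted in the second term only
when $u\geq c(1+\lambda|\xi|^{2s}+\mu|p(\xi)|^2)$. Fubini's theorem gives the result.
\end{proof}

\section{Upper bounds}

\subsection{Ridge regression on a subspace}
The next lemma is a subspace version of the oracle inequality of \citet{doumeche2026},
which follows \citet{mourtada2022}.

\begin{lem}[Oracle inequality]\label{lem:ridge}
Assume (A2). Let $W$ be a finite-dimensional space of real functions with a Hilbert
norm $\|\cdot\|_W$. Suppose that $\sup_\Omega w^2\leq An\|w\|_W^2$ for all $w\in W$. Then the minimizer
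$\hat f$ of $n^{-1}\sum_i(Y_i-w(X_i))^2+\|w\|_W^2$ over $W$ satisfies
\[
\EE\|\hat f-f^\star\|^2_{L^2(\PP_X)}\leq(1+A)^2
\Big(\inf_{w\in W}\big\{\|w-f^\star\|^2_{L^2(\PP_X)}+\|w\|_W^2\big\}+\frac{\sigma^2\dim W}n\Big).
\]
\end{lem}
\begin{proof}
Add an independent observation. Let $Z$ be the matrix whose row $z_i^\top$ lists the values
at $X_i$, $i\leq n+1$, of an orthonormal basis of $W$. Let $S=Z(Z^\top Z+nI)^{-1}Z^\top$. Then
$0\preceq S\preceq I$ and $\mathrm{tr}\,S^2\leq\dim W$. Since $|z_i|^2\leq An$, the Sherman--Morrison formula
gives $(1-S_{ii})^{-1}\leq1+A$. It also shows that the fit $\hat f_{-i}$ without observation $i$
satisfies $(1-S_{ii})\hat f_{-i}(X_i)=\sum_{j\neq i}S_{ij}Y_j$. With
$\mathbf f=(f^\star(X_i))_{i\leq n+1}$, this becomes
\[
(1-S_{ii})(\hat f_{-i}-f^\star)(X_i)=\big((S-I)\mathbf f\big)_i+\sum_{j\neq i}S_{ij}\varepsilon_j .
\]
By exchangeability and (A2), the risk is at most
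$(1+A)^2(n+1)^{-1}\big(\EE|(I-S)\mathbf f|^2+\sigma^2\dim W\big)$. Finally, $S\mathbf f$ is the ridge fit of
$\mathbf f$, so $|(I-S)\mathbf f|^2\leq\sum_{i\leq n+1}(f^\star-w)(X_i)^2+n\|w\|_W^2$ for every $w\in W$.
\end{proof}

\subsection{Proof of the upper bound of Theorem~\ref{thm:main}}
\begin{proof}
Let $C_1$ be the $s$th power of the constant $C$ in Theorem~\ref{thm:count}. Put
$\eta=C_1\eta_n$ and $K=(\rho/\eta)^{1/s}$. For large $C_0$, we have $1\leq K\leq\bar K$. The span of the
$u_j$ with $q(u_j)\leq\eta^{-2}$ satisfies~\eqref{eq:admissible} with $H=\delta/\eta$. Hence
\[
\dim W_\eta\leq N(K,\delta/\eta)\leq C\Phi(K_n,H_n)=Cn\eta_n^2/\sigma^2.
\]
Let $f^\star\in\F(\rho,\delta)$, so that $q(f^\star)\leq2$. Its orthogonal projection $u$ onto that span
satisfies $\|f^\star-u\|^2\leq2\eta^2$ and $\|u\|^2_{H^s(\Omega)}\leq2\rho^2$. Thus $w=\Pi_m\Ext u\in W_\eta$
satisfies $\|w\|_{H^s(\T)}\leq C\rho$ and $\|w-u\|\leq Cm^{-s}\rho\leq C\eta$.

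Apply Lemma~\ref{lem:ridge} with $\|\cdot\|_W=K^{-s}\|\cdot\|_{H^s(\T)}$. By (A1) and the bounds just
proved, the infimum there is at most $C\eta^2$. For any $w\in W_\eta$, the Cauchy--Schwarz
inequality and~\eqref{eq:sample} give
\[
\sup w^2\leq CK^{2s}\sum_{\|k\|_\infty\leq m}(1+|k|)^{-2s}\,\|w\|_W^2\leq Cn\|w\|_W^2 .
\]
So we may take $A=C$, and the risk is at most $C\eta_n^2$.
\end{proof}

\section{Explicit rates}\label{app:rates}
In this appendix, constants may also depend on $\rho$ and $\sigma$.

\subsection{Proof of Corollary~\ref{cor:rates}}
\begin{proof}
\emph{Volumes.}
Let $K\geq1$. For every operator, $|p(\xi)|\leq C(1+|\xi|^r)$. So for $H\geq C$ the set defining
$V$ contains a ball of radius $c\min\{K,H^{1/r}\}$. Since $\Phi\geq K^{d-1}\geq1$, we get, for all $H\geq0$,
\begin{equation}\label{eq:fastest}
\Phi(K,H)\geq c\big(K^{d-1}+\min\{K^d,H^{d/r}\}\big).
\end{equation}
For elliptic operators, $|p(\xi)|\geq c|\xi|^r-C$ gives the reverse bound. For $\partial_1^r$, we have
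$V\asymp K^{d-1}\min\{K,H^{1/r}\}$.

For parabolic operators, write $\xi=(\xi_1,\xi')$. The imaginary part of $p$ is $\xi_1$ plus a
linear form in $\xi'$. The real part is a definite quadratic form in $\xi'$ plus a constant.
Hence $V\asymp\min\{K,H\}\min\{K,H^{1/2}\}^{d-1}$ for $H\geq C$, and $V$ is bounded for $H\leq C$.
This gives the parabolic row.

Now suppose that the characteristics are simple. By Euler's identity, $0$ is a regular
value of the real function $i^{-r}p_r$ on the unit sphere. As $u\to\infty$, the functions
$\omega\mapsto u^{-r}\mathrm{Re}(i^{-r}p(u\omega))$ converge to it with all derivatives. So for $u\geq C$,
the set $\{\omega:|p(u\omega)|\leq H\}$ has surface measure at most $C\min\{1,Hu^{-r}\}$. If
$H\geq C(1+u^{r-1})$, this set contains $\{|p_r|\leq Hu^{-r}/2\}$, and its measure is at least
$c\min\{1,Hu^{-r}\}$. In each of the three rows,
\[
\int_0^Ku^{d-1}\min\{1,Hu^{-r}\}\,du\asymp\min\{K^d,\Psi(K,H)\}.
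\]
This proves the upper bound on $\Phi$ for all $H$, and the lower bound for $H\geq CK^{r-1}$.

It remains to prove the lower bound when $H<CK^{r-1}$, and we may assume that $K$ is
large. For $r>d$, use~\eqref{eq:fastest}. If $r<d$, or if $r=d$ and $H\leq K^{1/2}$, then
$\Psi\leq CK^{d-1}$. If $r=d$ and $H>K^{1/2}$, integrating over $H^{1/r}\leq u\leq cH^{1/(r-1)}$ gives
$V\geq cH\log K\geq c\Psi$.

\emph{Rates.}
The right side of~\eqref{eq:balance} is nonincreasing in $\eta_n$. Multiplying it by a
constant therefore changes $\eta_n^2$ by at most that factor. For the same reason, the
solution for a maximum or a minimum of two right sides is the maximum or the minimum of
the two solutions. A monomial $K^aH^b$ in place of $\Phi$ gives
\begin{equation}\label{eq:monomial}
\eta^2\asymp(\delta^b/n)^{2s/(2s+a+bs)}.
\end{equation}
This covers $K^{d-1}$, $K^d$ and every $\Psi$ except $H\log(2+K^d/H)$. In that case, put
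$\eta=xn^{-s/(2s+d)}$ and $\delta=y\delta_n$. The equation becomes
$x^3\asymp y\log(2+x^{1-d/s}/y)$. For $0<y\leq1$, it is satisfied by $x^3=y\log(2+1/y)$, which
gives the stated $R_n$. For $y\geq1$, monotonicity shows that $\eta^2$ and $R_n$ are both at
least $cn^{-\gamma(s,d)}$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:universal}}
\begin{proof}
Since $V(K,0)=0$, part (i) follows from Theorem~\ref{thm:main}. For (ii), take a unit
vector $e$ with $p_r(e)\neq0$. On a line of direction $e$, any point with $|p|\leq H$ lies
within $(H/|p_r(e)|)^{1/r}$ of one of the $r$ complex roots. Hence
$V\leq CK^{d-1}\min\{K,H^{1/r}\}$. Together with~\eqref{eq:fastest}, this places the rate of
every operator of order $r$ between those of the first and last rows of
Table~\ref{tab:rates}. In both rows, $\Psi=K^aH^b$ with $a+rb=d$ and $b>0$. For such
exponents, \eqref{eq:monomial} reads
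$R_n(\delta)\asymp n^{-\gamma(s,d)}(\delta/\delta_n)^{2sb/(2s+a+bs)}$. Both rates are therefore
$o(n^{-\gamma(s,d)})$ exactly when $\delta(n)/\delta_n\to0$.
\end{proof}

\end{document}
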